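\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Hb}{\overline H}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\aut}{\mathit{aut}}

\title{Diffeomorphisms of manifolds with polycyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented manifold of dimension $2n\ge 6$ which is nilpotent, or aspherical with virtually polycyclic fundamental group. We prove that for every $k$ the space $B\Diff(M\#g(S^n\times S^n))$ has a finite $k$-skeleton once $g$ is large. In particular the mapping class group becomes finitely presented. The underlying theorem applies to every virtually polycyclic fundamental group.
\end{abstract}
\maketitle

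Let $M$ be a compact smooth manifold and $B\Diff(M)$ the classifying space of its group of diffeomorphisms fixing the boundary. Call a space \emph{$k$-finite} if it is weakly equivalent to a CW-complex with finite $k$-skeleton, and of \emph{finite type} if it is $k$-finite for all $k$. A group has these properties if its classifying space does. A connected space is $1$-finite when its fundamental group is finitely generated, and $2$-finite when that group is finitely presented.

Finiteness theorems in high dimensions began with Sullivan [S]. He showed that $\pi_0\Diff(M)$ differs from an arithmetic group by finite groups if $M$ is closed and simply connected, so that it is of finite type by [BS]. Triantafillou [T] announced that finite type persists when $\pi_1M$ is finite. A gap in the proof was circumvented by Bustamante, Krannich and Kupers [BKK]. Extending [K], they also proved that the whole space $B\Diff(M)$ is of finite type if $\pi_1M$ is finite and $\dim M=2n\ge6$.

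For infinite fundamental groups these theorems fail at the first step. The mapping class groups of $T^{2n}$ and of $S^1\times D^{2n-1}$ are not finitely generated [H, HS], and there is infinite generation in higher homotopy as well [BR].

In this paper we show that for polycyclic groups the failure is an unstable phenomenon. Write $M_g=M\#g(S^n\times S^n)$.

\begin{theorem}
Let $M$ be a closed connected oriented manifold of dimension $2n\ge6$. Suppose that $M$ is nilpotent, or that it is aspherical with virtually polycyclic fundamental group. Then for every $k$ the space $B\Diff(M_g)$ is $k$-finite for all large $g$. In particular $\pi_0\Diff(M_g)$ is finitely presented for all large $g$.
\end{theorem}

This covers tori, infrasolvmanifolds, and products of nilmanifolds with simply connected manifolds. It follows from a criterion in terms of homotopy theory alone. Let $\aut(X)$ be the group of homotopy classes of self-equivalences of $X$, and let $P_{n-1}$ denote the Postnikov section.

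\begin{theorem}
Let $M$ be a compact connected oriented manifold of dimension $2n\ge6$, with $\pi_1M$ virtually polycyclic and $\pi_jM$ a finitely generated abelian group for $1<j<n$. Fix $k$ and let $g$ be large.

{\rm(a)} If $M$ is closed, $B\Diff(M_g)$ is $k$-finite if and only if the image of $\pi_0\Diff(M_g)$ in $\aut(P_{n-1}M)$ is $k$-finite.

{\rm(b)} If $(M,\partial M)$ is $(n-1)$-connected, $B\Diff(M_g)$ is $k$-finite.
\end{theorem}

The closest earlier results are those of Galatius and Randal-Williams [GR2, GR3] and Friedrich [F]. They determine the homology of these spaces with constant or abelian coefficients in a stable range, and we use them throughout. Such information does not imply that the fundamental group is finitely generated. By contrast, $k$-finiteness controls the fundamental group, every finite cover, and homology with every local system of finitely generated abelian groups. That connected sum with products of spheres can remove pseudoisotopy obstructions goes back to Hatcher and Lawson [HL]. We give no explicit bound for $g$, and we do not treat odd dimensions.

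\section*{Outline of proofs}

Fix $n\ge3$. A \emph{base} is a connected CW-complex $B$ of finite type with virtually polycyclic fundamental group $\pi$, together with an oriented $2n$-plane bundle $\theta$ over $B$ and a bundle map $TS^{2n}\to\theta$. The ring $R=\Z[\pi]$ is Noetherian. Homology of spaces over $B$ has coefficients in $R$ unless others are shown.

A \emph{$B$-structure} on a compact $2n$-manifold $W$ is a bundle map $TW\to\theta$. We call $W$ a \emph{$B$-manifold} if the underlying map $W\to B$ is $n$-connected. Let $\M(W)=\M^B(W)$ be the component of the given structure in the homotopy quotient $\mathrm{Bun}_\partial(TW,\theta)/\!\!/\Diff(W)$, and put $G(W)=\pi_1\M(W)$. A \emph{$B$-embedding} is an embedding together with a homotopy from the pulled back structure to the given one.

A \emph{block} is a punctured $S^n\times S^n$ with its standard structure [GR3, \S2.2]. On neighborhoods of its two cores $a,b$ this structure is induced by the usual embedding $S^n\times D^n\subset\mathbb R^{2n}$. The sphere in $B$ allows us to insert $g$ blocks into $W$ without changing the structure elsewhere. The result is $W_g$. If $\partial W\ne\emptyset$ we insert them in an external collar, so that $W\subset W_g$. ``For $W$ of large genus'' means ``after replacing $W$ by $W_g$, for all large $g$''.

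Auxiliary bases will be spaces over $B$ with the pulled back bundle. To each of them we silently wedge on the sphere $S^{2n}\to B$. This does not affect homology or homotopy in degrees $\le n+2$.

\begin{theorem}
For every $k$, every base $B$ and every $B$-manifold $W$, the space $\M(W_g)$ is $k$-finite for all large $g$.
\end{theorem}

Call this assertion $S(k)$. We prove it by induction on $k$, for all bases at once; $S(0)$ is trivial. The following results of [GR2, \S\S5--7], [GR3, \S1.2] and [F, \S4] are used. In both, $\partial W\neq\emptyset$, $m$ is given, and $g$ is large in terms of $m$ and $\pi$.

\smallskip
(A) The semisimplicial space of disjoint $B$-embedded blocks in $W_g$, tethered to the boundary, is $m$-connected. For $p\le m$ the group $G(W_g)$ is transitive on isotopy classes of $p$-simplices, and the Borel construction on the $p$-simplices is $\M(W_{g-p-1})$. Blocks can be cancelled: $V_r\cong W_{g+r}$ implies $V\cong W_g$.

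\smallskip
(B) Stabilization $\M(W_g)\to\M(W_{g+1})$ is an isomorphism on homology with abelian local coefficients in degrees $\le m$. The stabilized moduli space of all $B$-manifolds with boundary $\partial W$ has an acyclic map to $\Omega^\infty MT\theta$, a path space of the cobordism category.

\smallskip
The homotopy groups of $MT\theta$ are finitely generated. So $G(W_g)^{ab}$ is finitely generated, and for a homomorphism from $G(W_g)$ to a finitely generated abelian group $A$, the $\Z[A]$-modules $H_j(\M(W_g);\Z[A])$, $j\le m$, are finitely generated.

On components, (B) says the following. Two manifolds with $B$-structure and the same nonempty boundary have a \emph{difference} in $\pi_0MT\theta$ modulo the class of a block. Every difference from a given such manifold is realized by a $B$-manifold. Two $B$-manifolds with difference zero become isomorphic after blocks are added.

The obstruction to passing from $k$ to $k+1$ is a $G(W)$-module $T(W)$, which must be shown to be finitely generated. In the homotopy theoretical part we record its formal properties. In the geometric part we construct diffeomorphisms which act on homology as transvections. We then show that transvections act nilpotently on $T(W)$, modulo a finitely generated submodule. This is the main step, and it applies $S(k)$ to bases built from $W$ itself. Finally (B) lowers the degree of nilpotence to zero.

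The use of two opposite groups of transvections is modelled on Suslin's treatment of Volodin spaces [Su]. The commutator calculation in the case $k=2$ is in the spirit of the finite presentations of Steinberg groups in [RS, KM]. Stable homology and multiple disjunction were combined to prove finiteness in [K], following Weiss, by a different argument.

\section*{The homotopy theoretical part}

Let $k\ge1$ and let $Y$ be a CW-complex with one vertex and finite $k$-skeleton $Y^k$. Put
\[
T(Y)=H_{k+1}(Y,Y^k;\Z[\pi_1Y])=C_{k+1}(\widetilde Y)/\partial C_{k+2}(\widetilde Y).
\]
A subset of a module is \emph{small} if it lies in a finitely generated submodule. Equivariant chain maps induce maps on $T$. If two of them are related through degree $k+1$ by an equivariant chain homotopy $h$, their difference has small image, since it is contained in the image of $h(C_k)$. So up to small errors $T$ is a homotopy functor of connected $k$-finite spaces. We suppress induced maps from the notation, and write $I(\Gamma)$ for the augmentation ideal of a group $\Gamma$.

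\begin{lemma}\label{formal}
Let $Y$, $L$ and $A$ be connected and $k$-finite.

{\rm(i)} Suppose $T(Y)$ is finitely generated. If $k\ge2$, then $Y$ is $(k+1)$-finite. If $k=1$, then $\pi_1Y$ is the quotient of a finitely presented group by a perfect normal subgroup.

{\rm(ii)} Given a map $L\times X\to Y$ with $\pi_1X$ finitely generated, $I(\pi_1X)T(L)$ is small in $T(Y)$.

{\rm(iii)} Given a fibration $A\to E\to L$, the space $E$ is $k$-finite and $T(E)\to T(L)$ is onto. Its kernel lies in the sum of the image of $T(A)$ and a finitely generated submodule.
\end{lemma}

\begin{proof}
(i) For $k\ge2$ we have $T(Y)=\pi_{k+1}(Y,Y^k)$. For $k=1$, $T(Y)$ maps onto the relation module. Imposing finitely many relators which generate that module leaves a perfect kernel.

(ii) Each generator $\gamma$ of $\pi_1X$ gives a self-homotopy of $L\to Y$, so $(\gamma-1)T(L)$ is small. These sets generate a submodule containing $I(\pi_1X)T(L)$.

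(iii) Up to homotopy $E$ has one cell for each product of a cell of $L$ and a cell of $A$. Let $E'$ be the part over $L^k$. With coefficients in $\Z[\pi_1E]$, the triple $(E,E',E^k)$ gives an exact sequence
\[
H_{k+1}(E',E^k)\to T(E)\to H_{k+1}(E,E')=T(L)\to0 .
\]
All but finitely many $(k+1)$-cells of $E'$ lie in $A$. So the kernel is generated by $T(A)$ and finitely many elements. For each of finitely many generators $\gamma^{\pm1}$ of $\pi_1E$, fibre transport shows that $\gamma^{\pm1}T(A)$ lies in $T(A)$ up to a small error. Hence the sum of $T(A)$ and a suitable finitely generated submodule is already a submodule.
\end{proof}

\begin{lemma}\label{res}
Let $k\ge0$, and let $|X_\bullet|\to Y$ be a $(k+1)$-connected map from the realization of a semisimplicial space. If $X_1,\dots,X_{k+1}$ are $k$-finite, then $Y$ is obtained from $X_0$ by attaching cells, only finitely many of which have dimension $\le k+1$.
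\end{lemma}

\begin{proof}
A $q$-cell of $X_p$ contributes a $(p+q)$-cell to $|X_\bullet|$, and $Y$ is obtained from $|X_\bullet|$ by attaching cells of dimension $\ge k+2$.
\end{proof}

Write $T(W)=T(\M(W))$. If $S(k)$ holds, $\partial W\ne\emptyset$ and $W$ has large genus, then (A) and Lemma \ref{res} give, for all $c$:
\begin{equation}\label{central}
\text{the pair $(\M(W_c),\M(W))$ has finite relative $(k+1)$-skeleton.}
\end{equation}
In particular, $T(W_c)$ is finitely generated as soon as the image of $T(W)$ in it is small.

\section*{The geometric part}

Call a $B$-manifold $W$ \emph{good} if $(W,\partial W)$ is $(n-1)$-connected. Its boundary is then connected with fundamental group $\pi$, and every $W_g$ is good.

\begin{lemma}\label{good}
Assume $S(k)$, $k\ge0$. To prove $S(k+1)$ it suffices to treat good manifolds.
\end{lemma}

\begin{proof}
Removing successively the handles of index $\le n-1$ of a handle decomposition of $W$ relative to $\partial W$ leaves a good $B$-manifold. So let $e_0:D^j\times\mathbb R^{2n-j}\to W$, $j\le n-1$, be a handle attached to the boundary, and suppose the conclusion of $S(k+1)$ holds for its complement.

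Form the semisimplicial space whose vertices are pairs $(t,e)$, where $t\in\mathbb R$ and $e$ is a $B$-embedded $j$-handle in $W_g$ agreeing along $\partial D^j$ with the translate of $e_0$ by $(t,0,\dots,0)$. Simplices consist of vertices with increasing $t$ and disjoint cores. Since $2j<2n$, any finitely many vertices have a common neighbor, and the realization is contractible by [GR1, Theorem 6.2].

The spaces of $p$-simplices are connected, by general position and because the homotopy fibre of $W_g\to B$ is $(n-1)$-connected. So their Borel constructions are the spaces $\M(V_g)$, where $V$ is the complement in $W$ of $p+1$ parallel handles. Apply $S(k)$ and Lemma \ref{res}.
\end{proof}

From now on $W$ is good and $P=\partial W$. Put
\[
H=H(W)=\pi_{n+1}(B,W)=H_{n+1}(B,W),\qquad \Hb=\Hb(W)=\mathrm{im}\,(H\to H_n(W,P)).
\]
These are finitely generated $R$-modules on which $G(W)$ acts. Adding a block adds a summand $Ra\oplus Rb$ to each.

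\begin{lemma}\label{coinv}
Assume $S(k)$, $k\ge1$, and fix $d\ge0$. Let $W$ have large genus and put $G=G(W)$. There are finitely many $t_\alpha\in T(W)$ such that the coinvariants $(T(W)\otimes H^{\otimes d})_{[G,G]}$ are spanned over $\Z$ by the elements $\gamma t_\alpha\otimes y$, with $\gamma\in G$ and $y\in H^{\otimes d}$. Tensor products are over $\Z$.
\end{lemma}

\begin{proof}
Put $A=G^{ab}$. Over $\M(W)$ consider the bundle whose fibre is the space of $i$ distinct ordered points of $W$. Its total space maps to $B^i$, with homotopy fibre $\M(W-i\text{ discs})$. By (B) and the Serre spectral sequence, its homology with coefficients in $\Z[A\times\pi^i]$ is finitely generated over this Noetherian ring, in a range of degrees which grows with the genus. Stratifying $W^j$ by diagonals and using the Thom isomorphism gives the same for the bundle with fibre $W^j$ and coefficients $\Z[A\times\pi^j]$.

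Let $\mathcal C$ be the local system of complexes $C_*(\widetilde B,\widetilde W)$ on $\M(W)$. Then $\mathcal C^{\otimes d}$ has a finite filtration whose quotients are shifts of $C_*(\widetilde W)^{\otimes j}\otimes C_*(\widetilde B)^{\otimes (d-j)}$. So $H_*(\M(W);\Z[A]\otimes\mathcal C^{\otimes d})$ is finitely generated over $\Z[A\times\pi^d]$ in a range. The same holds in every degree for the finite complex $\M(W)^k$. It therefore holds for
\[
H_{k+1+d(n+1)}\bigl(\M(W),\M(W)^k;\Z[A]\otimes\mathcal C^{\otimes d}\bigr)=(T(W)\otimes H^{\otimes d})_{[G,G]}.
\]
Take for the $t_\alpha$ the elements of $T(W)$ which occur in a finite set of generators.
\end{proof}

\subsection*{Transvections}
Number the blocks added in $W_c$, and call their cores $a_i,b_i$. For a set $S$ of indices let $W^S\subset W_c$ be the boundary connected sum of $W$ with the thickened cores $a_i\times D^n$, $i\in S$. It is also the complement in $W$ of $|S|$ standard thickened $(n-1)$-discs with boundary in $P$. Let $\E_S$ be the space of $B$-embeddings of these thickened discs, fixed on the boundary. Isotopy extension gives a fibration with a section
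\[
\E_S\to\M(W^S)\to\M(W).
\]

Let $F$ be the homotopy fibre of $W\to B$. By Smale--Hirsch theory the corresponding space of immersions is $(\Omega^{n-1}F)^S$. By general position the map from $\E_S$ to it is bijective on $\pi_0$ and onto on $\pi_1$. So $\E_S$ is connected. With $U_S=\pi_1\E_S$ we have $G(W^S)=U_S\rtimes G(W)$ and an equivariant surjection $U_S\to H^S$.

Let $u\in U_S$ have image $(y_i)$. The sphere $b_i$ meets $W^S$ in a half-disc spanning the $i$th disc, and the ambient isotopy drags this along the track of the loop. So in $H(W_c)$, with a suitable sign convention,
\begin{equation}\label{trans}
u\,b_i\equiv b_i+y_i \pmod{\textstyle\sum_{j\in S}Ra_j}\qquad(i\in S).
\end{equation}
We write $w_i(y)$ for any element of $U_{\{i\}}$ with class $y$, in $H$ or in $\Hb$, and call it a \emph{transvection}. Loops of discs are used in this way in [KT]. The construction also applies when some of the other blocks are counted as part of $W$. In any block the roles of the two cores may be exchanged, and all that follows holds for every such choice.

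Replacing the standard discs by any $x\in\E_S$ in the passage from $W$ to $W_{|S|}$ gives a manifold $W[x]$, the result of surgery on $(n-1)$-spheres. This makes sense even if $W\to B$ is only $(n-1)$-connected. In that case $\pi_0\E_S=\pi_n(B,W)^S$, and $W[x]$ is a $B$-manifold if the classes of $x$ generate $\pi_n(B,W)$.

Let $C_S$ be the kernel of $U_S\to\Hb{}^S$. Let $P^\circ$ be $P$ minus an open disc, and let $N=P^\circ\times I$ be a partial collar. The kernel of $H\to\Hb$ is the image of the finitely generated module $H_{n+1}(B,P)$. The Hurewicz map from $\pi_{n+1}(B,P^\circ)$ onto this module is surjective, because $(B,P^\circ)$ is $(n-1)$-connected. So by attaching finitely many $(n+1)$-cells to $N$ we obtain a base $B^\flat$ over $B$ such that $\pi_{n+1}(B^\flat,N)$ maps onto $H_{n+1}(B,P)$.

Gluing along $P^\circ$ defines a map $\M(W)\times\M^{B^\flat}(N_c)\to\M(W_c)$. Elements of $G(W_c)$ coming from the second factor are called \emph{peripheral}. They centralize the image of $G(W)$.

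\begin{lemma}\label{kernel}
{\rm(i)} Every element of $C_S$ comes from a loop of $B^\flat$-embeddings in $N$, and so is peripheral. The group $C_S$ is central in $G(W^S)$ and acts trivially on $\pi_*\M(W^S)$.

{\rm(ii)} If $W$ contains a block, the kernel of $U_{\{i\}}\to H$ is generated by commutators.
\end{lemma}

\begin{proof}
The kernel of $U_S\to H^S$ is the image of $\pi_2(\mathrm{Imm},\mathrm{Emb})$. By Dax's theorem [D], this group is generated by two-parameter families with a single transverse double point. The class of such a family is determined by the discs involved, the sign, and the element of $\pi$ attached to the double point. So it is the same for $N$ as for $W$. With the choice of $B^\flat$, this proves the first assertion.

Now $N^S$ is a collar on a part of $\partial W^S$, namely the boundary connected sum of $P^\circ$ with copies of $S^n\times D^{n-1}$. Prolonging this collar gives a map
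\begin{equation}\label{collar}
\M(W^S)\times\M^{B^\flat}(N^S)\to\M(W^S)
\end{equation}
which is homotopic to the identity on the first factor. The group $C_S$ comes from the second factor, and (i) follows.

For (ii), sweep one patch of the disc over the core $a$ of a block of $W$. Sweep a disjoint patch over $b$, approaching it along a loop $\gamma\in\pi$. Performing both motions with independent parameters gives a two-parameter family with exactly one double point. Its boundary is the commutator of the two loops. Every sign and group element arises in this way.
\end{proof}

It follows that $w_i(y)$ is peripheral whenever $y$ is in the span of the cores of the other added blocks. Indeed, such a $y$ is realized by a loop over $B^\flat$, and two realizations differ by an element of $C_{\{i\}}$.

\begin{lemma}\label{elem}
Let $i\ne j$ lie in $S$ and let $r\in R$. The peripheral element $e_{ij}(r)=w_i(rb_j)$ normalizes the image of $U_S$ in $G(W_c)$. It acts on $\Hb{}^S$ by adding $\pm ry_j$ to $y_i$.
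\end{lemma}

\begin{proof}
By \eqref{trans} the coordinates $y_i$ are defined on the image of $U_S$. Let $U'$ be the group of transvections of the $i$th block, with all other blocks counted as part of $W$. Let $U''\subset U'$ consist of the elements with class in $H\oplus\sum_{l\in S-i}Ra_l=H(W^{S-i})$. It is normal in $U'$, and $U'$ preserves classes under conjugation.

Forgetting the $i$th disc, and using Lemma \ref{kernel}(i), shows that the image of $U_S$ is that of $U''U_{S-i}$. An element $u\in U_{S-i}$ normalizes $U'$. By \eqref{trans} its commutator with $e_{ij}(r)\in U'$ has class $\pm ry_j$ modulo the $a_l$, and so lies in $U''$.
\end{proof}

The matrix $\mathrm{diag}(\gamma,\gamma^{-1})$ is a product of elementary matrices. So if one spare coordinate is kept equal to zero, multiplication of any other coordinate by $\gamma\in\pi$ is induced by a peripheral element.

Let $U^+$ and $U^-$ be the two groups of transvections of the added block of $W_1$, one for each core. Let $E(W_1)\subset G(W_1)$ be the subgroup they generate.

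\begin{lemma}\label{gen}
For $W$ of large genus, $E(W_1)$ is normal in $G(W_1)$ and the quotient is abelian.
\end{lemma}

\begin{proof}
Since $F$ is simply connected, tethers exist and are unique up to isotopy of $B$-embeddings. So $G(W_1)$ is transitive on isotopy classes of $B$-embedded blocks, by (A). The stabilizers of the added block $(a,b)$ and of its thickened cores $a$ and $b$ are the images of $G(W)$, $U^+G(W)$ and $U^-G(W)$.

Let $(a',b')$ be a block in $W$, and let $b''$ be $b$ tubed to $b'$. The structure near $b''$ is standard, since a connected sum of two standard unlinked spheres in $\mathbb R^{2n}$ is standard. Thus
\[
(a,b),\quad(a,b''),\quad(a',b''),\quad(a',b')
\]
are blocks. A $B$-embedding of one core extends over the block, because the obstruction is the class of the structure on the other core. So we may assume that consecutive blocks share a $B$-embedded core. They then differ by an element of the stabilizer of that core.

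Proceeding along the chain, we find an element of $\langle G(W),U^+,U^-\rangle$ carrying $(a,b)$ to a disjoint block. By connectivity and transitivity on edges in (A), this subgroup is all of $G(W_1)$. Hence $E(W_1)$ is normal and contains the transvections of every block. It follows that $G(W)\to G(W_c)/E(W_c)$ is onto for all $c\geq 1$.

Let $Q=(P\times I)[x]$, with $x$ chosen so that $Q$ is a $B$-manifold. In $W\cup(P\times I)$ the discs $x$ are isotopic to the standard ones, so $W\cup Q\cong W_r$. Under this isomorphism the extension of $\phi\in G(W)$ by the identity of $Q$ becomes an element of $U_S\,\phi$. So $G(W)\to G(W\cup Q)/E(W\cup Q)$ is also onto, and this remains so when blocks are added to $Q$.

Because $\theta$ is spherical, there is a manifold $W^*$ with $B$-structure which caps off $W$ [GR1, \S5]. By (B) we may choose it so that $W\cup W^*$ has class zero modulo blocks. Then $W$ and $W^*$ are inverse paths in the cobordism category, modulo blocks. So $W\sqcup W^*$, viewed as a cobordism from $P$ to $P$, has difference zero from $P\times I$.

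Choose a $B$-manifold $C$ having difference zero from $(P\times I)\sqcup W^*$. Glue a copy $W'$ of $W$ to the boundary component $P\times0$ of $C$, and a copy $W''$ to the component $\partial W^*$. Both $C\cup W''$ and $W'\cup C$ are $B$-manifolds with difference zero from $P\times I$. The same is true of $Q$, since $W\cup Q\cong W_r$. After adding blocks to $C$, both are therefore stabilizations of $Q$.

So $Z=W'\cup C\cup W''$ is a stabilization of $W$, and each of $G(W')$ and $G(W'')$ maps onto $G(Z)/E(Z)$. Their images commute, so $G(Z)/E(Z)$ is abelian. The same follows for all further stabilizations of $Z$.
\end{proof}

\begin{proof}[Proof of $S(1)$]
Let $W=V_1$ have large genus, with last block $(a,b)$. The standard structure on a block is homotopic to one lying over a point of $B$. So a loop $\gamma\in\pi$ alters the $B$-embedding of the block to one with cores $\gamma a,\gamma b$. By transitivity, some element of $G(W)$ sends $a,b$ to $\gamma a,\gamma b$.

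Let $\Phi\subset G(W)$ be generated by such elements for generators $\gamma$ of $\pi$, and by transvections $w(y)$ of this block for generators $y$ of $H(V)$. By \eqref{trans} the $\Phi$-orbits of $a$ and $b$ span $H(W)$ over $\Z$. So the $\Phi$-conjugates of two elements generate a subgroup of $U^+$ which maps onto $H(W)$. By Lemma \ref{kernel} the kernel of $U^+\to H(W)$ is central and generated by commutators, so this subgroup is $U^+$.

The same holds for $U^-$. Thus $E(W_1)$ lies in a finitely generated subgroup of $G(W_1)$. The quotient $G(W_1)/E(W_1)$ is finitely generated by Lemma \ref{gen} and (B).
\end{proof}

\section*{Nilpotence of transvections}

In this section and the next we assume $S(k)$, where $k\ge1$, and $W$ is good and of large genus.

By $S(1)$ for the base $B^\flat$, the peripheral subgroup of $G(W_c)$ is finitely generated for large $c$. By Lemma \ref{formal}(ii) it fixes the image of $T(W)$ in $T(W_c)$, modulo a finitely generated submodule. We always work modulo such a submodule. Since $C_S$ is peripheral and normal in $U_S$, we obtain:
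\begin{equation}\label{abelian}
\text{$U_S$ acts on the span of $U_S\cdot T(W)$ through the abelian group $\Hb{}^S$.}
\end{equation}
Adding blocks to the second factor in \eqref{collar}, we see in the same way that
\begin{equation}\label{Csmall}
\text{$I(C_S)T(W^S)$ has small image in $T(W_c)$ for large $c$.}
\end{equation}

For $t\in T(W)$ and $y_i\in\Hb$ define the \emph{bracket}
\[
\beta(t;y_1,\dots,y_d)=(w_1(y_1)-1)\cdots(w_d(y_d)-1)\,t .
\]
Let $N(d)$ be the assertion that for large $c$ all brackets of length $d$, for all choices of cores, form a small subset of $T(W_c)$. Our goal is $N(0)$. We begin with invariant classes $y_i$.

\begin{lemma}\label{inv}
Let $d=2k+3$ and $S=\{1,\dots,d\}$, and let $Z$ be a good $B$-manifold with $\M(Z^S)$ $k$-finite. Let $A\to\M(Z)$ be a map from a connected $k$-finite space, and let $y_1,\dots,y_d\in\Hb(Z)$ be fixed by $\pi_1A$. Then $\prod_i(w_i(y_i)-1)\,T(A)$ is small in $T(Z_c)$ for large $c$.
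\end{lemma}

\begin{proof}
For $J\subset S$ let $X_J$ be the covering of $\M(Z^J)$ with fundamental group $C_J$. Its deck group is $\Hb(Z)^J\rtimes G(Z)$, and it is a simple space by Lemma \ref{kernel}. Model $\M(Z^J)$ as the Borel construction on $\E_J$. Forgetting discs then makes the $X_J$ into a strictly commutative cube.

Forgetting the $i$th disc and reinserting it in standard position in a new collar defines a self-map $p_i$ of $X_S$. The $p_i$ are commuting idempotents up to homotopy. Say that an abelian group on which they act has \emph{degree} $\le r$ if every product of more than $r$ distinct operators $1-p_i$ vanishes on it. The bound passes to subquotients and extensions, and bounds add under $\otimes$ and $\mathrm{Tor}$.

By [GK, Theorem B], the cube of embedding spaces of $r\ge2$ discs of dimension $n-1$ in a $2n$-manifold is $(3-2n+r(n-1))$-cartesian. Its total fibre is thus $(r-2)(n-1)$-connected, and $B$-structures do not change this total fibre. Since the cube is split, $\pi_jX_S$ has degree $\le j+1\le2j$.

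Decompose $\pi_jX_S$ into simultaneous eigenspaces of the $p_i$. The K\"unneth theorem shows that $H_q(K(\pi_jX_S,j);\Z)$ has degree $\le2q$. The Serre spectral sequences of the Postnikov tower then show that $H_q(X_S;\Z)$ has degree $\le2q$. The homology of the total fibre $\mathcal F$ of the cube of integral chain complexes $C_*(X_J)$ is the image of $\prod_{i\in S}(1-p_i)$. As $d>2(k+1)$, it vanishes in degrees $\le k+1$.

Let $s:C_*(\widetilde A)\to C_*(X_S)$ be induced by $A\to\M(Z)\to\M(Z^S)$. The deck transformations $w_i(y_i)$ commute with each other and with $\pi_1A$. So $\alpha=\prod_i(w_i(y_i)-1)\circ s$ is a $\pi_1A$-equivariant chain map. Forgetting any disc annihilates it, so it factors through $\mathcal F$. Its source is free, so it is equivariantly nullhomotopic through degree $k+1$.

Hence $\alpha$ induces a map with small image from $T(A)$ to $T(Z^S)/I(C_S)T(Z^S)$. Now apply \eqref{Csmall}.
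\end{proof}

\begin{theorem}\label{nil}
$N(4k+7)$ holds.
\end{theorem}

\begin{proof}
Consider three spaces over $B$ and under $P$:
\[
B_0=W\cup_PW,\qquad B_1=W,\qquad B_2=W\cup_PB .
\]
There is the fold map $\varphi:B_0\to B_1$. There is also $\psi:B_0\to B_2$, which is the identity on the first copy of $W$ and the structure map on the second. Both are $n$-connected, and all three spaces are bases.

Give $W$ the $B_0$-structure of the first copy. It is $(n-1)$-connected, so some $r$ discs $x$ make $W[x]$ a $B_0$-manifold. Let $V=W[x]_m$ with $m\ge r$ large. Write $f:V\to B_0$ for its structure map, and put $f_1=\varphi f$ and $f_2=\psi f$.

Over $B_1$ the discs $x$ are isotopic to the standard ones. We use this to identify the $B_1$-manifold $V$ with $W_{r+m}$, so that $f_1$ collapses the added blocks. Let $K=H_{n+1}(B_1,V)$ be the span of their cores. Then $H_n(V,P)=H_n(W,P)\oplus K$ and $\Hb(V)=\Hb(W)\oplus K$.

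\smallskip
\emph{Three fibrations.} The spaces $B_i$ depend naturally on the point of $\M(W)$, so $G(W)$ acts on isomorphism classes of $B_0$-manifolds with boundary $P$. It fixes the class of $V$. Indeed it carries $W[x]$ to some $B_0$-manifold $W[x']$, and we may take $x'$ disjoint from $x$. Spaces of discs in a $B_0$-manifold are connected, so
\[
W[x]_r\cong W[x,x']\cong W[x']_r .
\]
Forming moduli spaces fibrewise therefore gives fibrations $A_i\to E_i\to\M(W)$ with connected fibres
\[
A_0=\M^{B_0}(V),\qquad A_1=\M^{B_1}(V),\qquad A_2=\M^{B_2}(V_1).
\]
By $S(k)$ these are $k$-finite, $m$ being large.

There are maps $E_0\to E_1$ and $E_0\to E_2$ over $\M(W)$, and the forgetful composites
\[
E_0\to E_1\to\M(V)\to\M(V_1),\qquad E_0\to E_2\to\M(V_1)
\]
agree. Moreover $E_1$ has a section whose composite to $\M(V)$ is the stabilization of $\M(W)$.

By Lemma \ref{formal}(iii), every $t\in T(W)$ lifts to some $s\in T(E_0)$. In $T(E_1)$ the difference of $s$ and the image of $t$ under the section projects to zero in $T(W)$. In $T(E_2)$ the same is true of $(u-1)s$ for $u\in\pi_1A_2$. The same lemma now gives, modulo finitely generated submodules independent of $t$,
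\begin{equation}\label{two}
s-t\in T(A_1)\ \text{ in }T(V),\qquad (u-1)s\in T(A_2)\ \text{ in }T(V_1).
\end{equation}

\smallskip
\emph{Three facts about a class $y\in\Hb(W)$.} Lift $y$ to $H_n(W)$ and let $\xi\in H^n(W,P)$ be its Poincar\'e dual. Number the blocks added to $V$ as $0,1,2,\dots$, so that block $0$ is the one in $V_1$.

(a) \emph{$y$ is fixed by $\pi_1A_1$.} For it is dual to $f_1^*\xi\in H^n(V)$.

(b) \emph{Some $y'\in y+K$ is fixed by $\pi_1A_2$.} Regard $\xi$ as a class in $H^n(B_2,B)$, and let $y'\in H_n(V,P)\subset H_n(V_1,P)$ be dual to $f_2^*\xi$. It is fixed by $\pi_1A_2$. The class $f_*[V]$ is the fundamental class of the first copy of $W$, up to a multiple of $[S^{2n}]$. So $f_{1*}y'=\varphi_*(\psi^*\xi\cap f_*[V])=y$.

(c) \emph{Some $u\in\pi_1A_2$ maps to a transvection $w_0(y'')$ with $y''\in y+K$.} The transvections over $B_2$ realize the image of the first map in the exact sequence
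\[
H_{n+1}(B_2,V)\to H_{n+1}(B,V)\to H_{n+1}(B,B_2).
\]
So it suffices that $K$ maps onto the last group. It maps onto $H_{n+1}(B_1,B_0)$, since $f$ is $n$-connected. The map $H_{n+1}(B_1,B_0)\to H_{n+1}(B,B_2)$ is an isomorphism: the sections given by the second copy of $W$ and by $B$ identify both sides with $H_n(W,P)$.

\smallskip
\emph{Conclusion.} Let $d=2k+3$ and fix $y_0,\dots,y_{2d}\in\Hb(W)$. Choose $u$ for $y_0$ by (c), and put
\[
X=\prod_{i=1}^{d}(w_i(y_i')-1),\qquad Y=\prod_{i=d+1}^{2d}(w_i(y_i)-1).
\]
Work in $T(V_c)$ with $c$ large. By \eqref{two}, (a), (b) and Lemma \ref{inv}, we have $Y(s-t)=0$ and $X(u-1)s=0$ modulo a finitely generated submodule independent of $t$. By \eqref{abelian}, applied to $V$, the operators $X$, $Y$ and $u-1$ commute on these elements. Hence $XY(u-1)t=0$.

Transvections with class in $K$ are peripheral for $W$, so they fix $t$. By commutativity we may therefore replace $y_i'$ by $y_i$ and $y_0''$ by $y_0$. Thus for each fixed tuple the set $\{\beta(t;y_0,\dots,y_{2d}):t\in T(W)\}$ is small.

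Divide by a finitely generated submodule containing these sets for all tuples drawn from a finite set of $R$-generators of $\Hb(W)$. Consider the tuples whose brackets now vanish for all $t$. By \eqref{abelian} they are closed under sums and negatives in each variable. By Lemma \ref{elem} they are closed under multiplying any one variable by $\gamma\in\pi$, since peripheral elements fix $t$. So all brackets of length $2d+1=4k+7$ vanish.
\end{proof}

\section*{The inductive step}

\begin{lemma}\label{descent}
For $0\le d<4k+7$, $N(d+1)$ implies $N(d)$.
\end{lemma}

\begin{proof}
Divide $T(W_c)$ by a finitely generated submodule, so that the brackets of length $d+1$ vanish and peripheral elements fix the image of $T(W)$.

First, $\beta(t;y_1,\dots,y_d)$ is additive in each $y_i$. Write $z$ for this element. We have $w_{d+1}(y)z=z$ for all $y$. The element $e_{i,d+1}(\pm1)$ of Lemma \ref{elem} fixes $z$, and applying it gives $w_i(y)w_{d+1}(y)z=z$. So $(w_i(y)-1)z=0$, which is additivity in $y_i$.

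Second, $z$ is fixed by the transvections of both cores of block $d+1$. By Lemma \ref{gen}, applied to $W$ together with this one block, they generate a group containing the image of $[G,G]$, where $G=G(W)$. Also $\gamma\beta(t;y_1,\dots,y_d)=\beta(\gamma t;\gamma y_1,\dots,\gamma y_d)$ for $\gamma\in G$.

So $\beta$ factors through $(T(W)\otimes H^{\otimes d})_{[G,G]}$. By Lemma \ref{coinv} its image lies in the submodule generated by finitely many $t_\alpha$.
\end{proof}

By Theorem \ref{nil} and Lemma \ref{descent}, $N(0)$ holds. By \eqref{central}, $T(W_c)$ is finitely generated for large $c$. If $k\ge2$, Lemmas \ref{formal}(i) and \ref{good} now give $S(k+1)$. The case $k=1$ needs one more argument.

\begin{proof}[Proof of $S(2)$]
Let $W$ be good and of large genus. By the case $k=1$ of the above and Lemma \ref{formal}(i), we have $G=G(W)=\widetilde G/\mathcal K$ with $\widetilde G$ finitely presented and $\mathcal K$ perfect. By \eqref{central} there are a finitely presented group $\Gamma$ and a homomorphism $\widetilde G\to\Gamma$ such that $G(W_3)$ is the quotient of $\Gamma$ by the normal closure of $\mathcal K$.

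We are free to impose on $\Gamma$ finitely many relations which hold in $G(W_3)$. We shall do this so as to kill $\mathcal K$, keeping the same names for the images of subgroups.

Let $S=\{1,2,3\}$. The image $\Pi$ of $U_S\rtimes G$ in $G(W_3)$ is finitely generated by $S(1)$. Let $\widetilde\Pi\subset\Gamma$ be generated by $\widetilde G$ and lifts of finitely many generators of $\Pi$, and let $\mathcal Z$ be its center. As $C_S$ is central in $\Pi$, any finitely many relations which hold in $\Pi/C_S$ can be imposed in $\widetilde\Pi/\mathcal Z$.

Choose finitely many $y_\alpha$ generating $\Hb$ both over $R$ and over $\Z[G]$. This is possible since $\Hb\rtimes G$ is finitely generated. Let $\Delta\subset\widetilde\Pi/\mathcal Z$ be generated by $\widetilde G$ and lifts $x_\alpha$, $x'_\alpha$ of $w_1(y_\alpha)$, $w_2(y_\alpha)$.

Lemma \ref{elem} gives finitely many peripheral elements which normalize $\Pi$, centralize $G$, and act on $\Hb{}^2\times0$ as generators of $\pi\times\pi$ and as the map $e:(y_1,y_2)\mapsto(y_1+y_2,y_2)$. Lift them to $\Gamma$. Finitely many relations ensure that the lifts centralize $\widetilde G$, normalize $\widetilde\Pi$ and preserve $\Delta$.

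The group $\pi$ is finitely presented and $\Delta$ is finitely generated. So finitely many more relations ensure that we have an action of $\pi\times\pi$ on $\Delta$ and an automorphism $e$ of $\Delta$ such that:
\begin{itemize}
\item $e$ commutes with the diagonal copy of $\pi$;
\item $1\times\pi$ fixes each $x_\alpha$, and $\pi\times1$ fixes each $x'_\alpha$;
\item $[x_\alpha,x'_\beta]=1$, \ $e(x_\alpha)=x_\alpha$ \ and \ $e(x'_\alpha)=x'_\alpha x_\alpha$.
\end{itemize}
Write $\gamma x$ for the diagonal action. Applying $(\gamma,\delta)\in\pi\times\pi$ shows that $\gamma x_\alpha$ commutes with $\delta x'_\beta$. Applying $e$ shows that it commutes with $(\delta x'_\beta)(\delta x_\beta)$, hence with $\delta x_\beta$.

So the $\gamma x_\alpha$ generate an abelian subgroup $\Lambda\subset\Delta$, which is an $R$-module. As $\Hb$ is finitely presented over $R$, finitely many relations make $y_\alpha\mapsto x_\alpha$ an $R$-linear surjection $\Hb\to\Lambda$. Finitely many more make it $\widetilde G$-equivariant. Then $\mathcal K$ acts trivially on $\Lambda$. For $x\in\widetilde\Pi$ lying over $\Lambda$, the map $\kappa\mapsto[\kappa,x]$ is a homomorphism $\mathcal K\to\mathcal Z$. It is trivial because $\mathcal K$ is perfect.

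Every transvection $w_1(y)$ is the product of the image of such an $x$ and an element of $C_S$, and $C_S$ centralizes $G$. So after finitely many further relations, any given $w_1(y)$ has a lift which centralizes $\mathcal K$. The same argument applies to the other core of block $1$.

By Lemma \ref{gen}, the commutator of two generators of $\widetilde G$ is, in $G(W_3)$, a product of finitely many such transvections. Impose these finitely many relations too. The centralizer of $\mathcal K$ in $\widetilde G$ is normal, so it now contains $[\widetilde G,\widetilde G]\supset\mathcal K$. Thus $\mathcal K$ is abelian and perfect, hence trivial, and $G(W_3)$ is finitely presented.
\end{proof}

This completes the proof of Theorem 3.

\section*{Diffeomorphism groups}

We use two standard facts (compare [DDK]). In a fibration of connected spaces with $k$-finite fibre, the total space is $k$-finite if and only if the base is. A connected space whose higher homotopy groups are finitely generated is $k$-finite if and only if its fundamental group is. We may restrict to orientation preserving diffeomorphisms.

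\begin{proof}[Proof of Theorem 2]
Let $M\to B\xrightarrow{\theta}BSO(2n)$ be the Moore--Postnikov $n$-stage of the tangent bundle. The higher homotopy groups of $B$ are finitely generated, so $B$ is of finite type. The fibre of $\theta$ has no homotopy in degrees $\ge n$, so $TS^{2n}$ lifts to $B$, uniquely up to homotopy. Thus $B$ is a base and $M$ is a $B$-manifold.

In case (b) the space of lifts of $TM_g$ relative to the boundary is contractible. So $B\Diff(M_g)\simeq\M(M_g)$, and Theorem 3 applies.

In case (a) there is a fibration [GR3, \S9]
\[
\M(M_g)\to B\Diff^+(M_g)\to B\mathcal A_g ,
\]
where $\mathcal A_g$ is the monoid of those self-equivalences of $B$ over $BSO(2n)$ which preserve the component $\M(M_g)$. Obstruction theory shows that $\pi_j\mathcal A_g$ is finitely generated for $j\ge1$. By Theorem 3, $B\Diff^+(M_g)$ is $k$-finite if and only if $\pi_0\mathcal A_g$ is.

It remains to see that the kernel of $\pi_0\mathcal A_g\to\aut(P_{n-1}M)$ is polycyclic. Its elements are represented by self-equivalences over $P_{n-1}M\times BSO(2n)$. The map from $B$ to this product is injective on homotopy groups. So the homotopy groups of its fibre are quotients of those of the product, and such self-equivalences act trivially on them. These groups are finitely generated and vanish in degrees $\ge n$. The Moore--Postnikov tower therefore gives the kernel a finite filtration whose quotients are subquotients of finitely generated cohomology groups.
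\end{proof}

\begin{proof}[Proof of Theorem 1]
The hypotheses of Theorem 2 hold in both cases, and we keep the notation of its proof. By (A) and (B), applied after removing a disc, $\pi_0\mathcal A_g$ is for large $g$ the stabilizer of the class of $M_g$ in the finitely generated group $\pi_0MT\theta$. So it has finite index in the stabilizer of the image of $[M_g]$ in $\pi_0MT\theta\otimes\Q=H_{2n}(B;\Q)$. This image differs from that of $[M]$ by a multiple of the invariant class $[S^{2n}]$.

Suppose $M$ is nilpotent. Then so is $X=P_{2n}B$. The map $\pi_0\mathcal A_g\to\aut(X)$ has polycyclic kernel, by the preceding proof. Rational Pontryagin and Euler classes determine a map $X\to P_{2n}BSO(2n)$ up to finite ambiguity. So the image has finite index in the stabilizer of these classes and of the image of $[M]$. By [S, Theorem 10.3], such a stabilizer differs by finite groups from an arithmetic group. Hence $\pi_0\mathcal A_g$ is of finite type [BS].

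Suppose $M$ is aspherical. A finite cover of $M$ is homotopy equivalent to the quotient of a solvable Lie group by a lattice, which is parallelizable. It is homeomorphic to this quotient by [W, \S15B]. By Novikov's theorem the rational Pontryagin classes of $M$ vanish, and so does its Euler class.

So $TM$ has a finite orbit under $\aut(M)=\mathrm{Out}(\pi_1M)$, and a subgroup of finite index consists of orientation preserving tangential equivalences. Each of these induces a self-equivalence of $B$ over $BSO(2n)$ fixing the image of $[M]$. Hence the image of $\pi_0\mathcal A_g$ has finite index in $\mathrm{Out}(\pi_1M)$. This group is arithmetic [BG], so it is of finite type, and Theorem 2 applies.
\end{proof}

\begin{thebibliography}{DDK}

\bibitem[BG]{BG} O. Baues and F. Grunewald, \emph{Automorphism groups of polycyclic-by-finite groups and arithmetic groups}, Publ. Math. IH\'ES 104 (2006).

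\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).

\bibitem[BKK]{BKK} M. Bustamante, M. Krannich and A. Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, arXiv:2103.13468.

\bibitem[BR]{BR} M. Bustamante and O. Randal-Williams, \emph{On automorphisms of high-dimensional solid tori}, arXiv:2010.10887.

\bibitem[D]{D} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).

\bibitem[DDK]{DDK} E. Dror, W. Dwyer and D. Kan, \emph{Self homotopy equivalences of virtually nilpotent spaces}, Comment. Math. Helv. 56 (1981).

\bibitem[F]{F} N. Friedrich, \emph{Homological stability of automorphism groups of quadratic modules and manifolds}, Doc. Math. 22 (2017).

\bibitem[GR1]{GR1} S. Galatius and O. Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. 212 (2014).

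\bibitem[GR2]{GR2} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GR3]{GR3} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017).

\bibitem[GK]{GK} T. Goodwillie and J. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015).

\bibitem[H]{H} A. Hatcher, \emph{Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. 32 (1978).

\bibitem[HL]{HL} A. Hatcher and T. Lawson, \emph{Stability theorems for ``concordance implies isotopy'' and ``$h$-cobordism implies diffeomorphism''}, Duke Math. J. 43 (1976).

\bibitem[HS]{HS} W.-C. Hsiang and R. Sharpe, \emph{Parametrized surgery and isotopy}, Pacific J. Math. 67 (1976).

\bibitem[KT]{KT} D. Kosanovi\'c and P. Teichner, \emph{A space level light bulb theorem in all dimensions}, Comment. Math. Helv. 99 (2024).

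\bibitem[KM]{KM} S. Krsti\'c and J. McCool, \emph{Presenting $GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra 141 (1999).

\bibitem[K]{K} A. Kupers, \emph{Some finiteness results for groups of automorphisms of manifolds}, Geom. Topol. 23 (2019).

\bibitem[RS]{RS} U. Rehmann and C. Soul\'e, \emph{Finitely presented groups of matrices}, Lecture Notes in Math. 551 (1976).

\bibitem[S]{S} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Su]{Su} A. Suslin, \emph{Stability in algebraic $K$-theory}, Lecture Notes in Math. 966 (1982).

\bibitem[T]{T} G. Triantafillou, \emph{Diffeomorphisms of manifolds with finite fundamental group}, Bull. Amer. Math. Soc. 31 (1994), 50--53.

\bibitem[W]{W} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}
\end{document}
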